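\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cfsl}{planar straight-line drawing}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\val}{\operatorname{val}}

\renewenvironment{proof}
{\par\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{Tight Bounds for Collinear Sets in\\ Planar 3-Trees and Subcubic Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
How many vertices of an $n$-vertex planar graph can be placed on one line in a \cfsl? Da Lozzo, Dujmovi\'c, Frati, Mchedlidze, and Roselli proved lower bounds of $\lceil\frac{n-3}{8}\rceil$ for graphs of treewidth at most three and $\lceil\frac n4\rceil$ for triconnected cubic graphs. We determine the exact worst case for treewidth at most three. For every $n\geq 5$ it is $\lceil\frac{n+4}{3}\rceil$, and it is $\lceil\frac{n+2}{3}\rceil$ if the embedding is prescribed. Moreover, a third of any prescribed set of vertices can be made collinear. In particular, we prove the formula that Da Lozzo \etal\ had observed by computer for plane $3$-trees with at most $50$ internal vertices. We also raise their second bound to $\lceil\frac n2\rceil$ and extend it to all planar graphs of maximum degree three, a class for which the constant $\frac12$ is optimal. The results carry over to universal point subsets, column planarity, untangling, and partial simultaneous embeddings.
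\end{abstract}

\section{Introduction}

A set of vertices of a planar graph $G$ is \emph{collinear} if it lies on a line in some \cfsl\ of $G$. It is \emph{free} if it can be mapped onto any point set of the same size by a \cfsl\ of $G$. Ravsky and Verbitsky~\cite{rv} raised the question of how large collinear sets can be. Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote~\cite{free} proved that the two notions coincide, so every bound on collinear sets applies to several other graph drawing problems. Dujmovi\'c and Morin~\cite{survey} survey the area.

Every $n$-vertex planar graph has a collinear set of size $\Omega(\sqrt n)$~\cite{bose,utility}, and one of size $\Omega(n^{0.8}/\Delta^4)$ if its maximum degree is $\Delta$~\cite{dual}. On the other hand, there are planar graphs whose collinear sets have size $O(n^{0.986})$~\cite{rv}. Linear bounds are therefore possible only in special classes. Ravsky and Verbitsky~\cite{rv} obtained $n/30$ for treewidth at most two. Da Lozzo, Dujmovi\'c, Frati, Mchedlidze, and Roselli~\cite{ddfmr} obtained $\lceil\frac{n-3}{8}\rceil$ for treewidth at most three and $\lceil\frac n4\rceil$ for triconnected cubic planar graphs. To our knowledge, these two bounds have not been improved in the literature.

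Da Lozzo \etal\ also found by computer that, for $m\leq 50$, every plane $3$-tree with $m$ internal vertices can be drawn with $\lceil\frac{m+2}{3}\rceil$ of them on a line, and that this is optimal. They asked for a proof for all $m$. We give one as part of the following results.
\begin{enumerate}
\item For every plane graph of treewidth at most three and every non-empty set $X$ of its vertices, some \cfsl\ with the given embedding has $\lceil\frac{|X|+2}{3}\rceil$ vertices of $X$ on a line.
\item Every planar graph of treewidth at most three with $n\geq 5$ vertices has a collinear set of size $\lceil\frac{n+4}{3}\rceil$.
\item Every $n$-vertex planar graph of maximum degree at most three has a collinear set of size $\lceil\frac n2\rceil$.
\end{enumerate}

The first two bounds are exact for every value of $|X|$ and $n$. Their proofs use the six types of curves that underlie the dynamic program in~\cite{ddfmr}. The new ingredient is an invariant that ties the six types together and passes through the recursion without loss.

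The third result doubles the bound for triconnected cubic graphs and needs no connectivity assumption. A linear bound for subcubic graphs was suggested in~\cite{ddfmr}; ours holds when the embedding may be chosen. Disjoint copies of $K_4$ show that the constant is optimal for this class. We do not claim that it is optimal for large triconnected graphs.

Since collinear sets are free, we obtain better bounds for universal point subsets, column planarity, and untangling. The freedom to prescribe $X$ has a further consequence: any two planar graphs of treewidth at most three on the same $n$ vertices have \cfsl s that agree on $n/9$ vertices. These applications are in Section~\ref{se:implications}.

\section{Preliminaries}\label{se:preliminaries}

All graphs are finite and simple. A graph is \emph{subcubic} if its maximum degree is at most three. A \emph{plane graph} is a planar graph with a fixed embedding, including the choice of the outer face, and its drawings must respect that embedding.

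A \emph{plane $3$-tree} is obtained from a triangle by repeatedly inserting a vertex in an internal face and joining it to the three vertices of that face. Let $T$ be a plane $3$-tree with external vertices $u,v,z$ and at least one internal vertex. Exactly one internal vertex $w$, the \emph{central vertex}, is adjacent to all of $u,v,z$. It splits $T$ into three plane $3$-trees $T_u,T_v,T_z$, the \emph{children} of $T$, where $T_x$ is the child that does not contain $x$. Every plane graph of treewidth at most three with at least three vertices can be extended to a plane $3$-tree by adding edges, and a plane $3$-tree remains one if another face is chosen as the outer face~\cite{kv}.

Following~\cite{ddfmr}, a simple curve is \emph{good} for a plane graph $G$ if every edge of $G$, including its end-vertices, is either contained in the curve or meets it in at most one point. An open curve is \emph{proper} if both of its ends are incident to the unbounded region determined by $G$ and the curve. We use two known theorems. The first is Theorem~1 of~\cite{ddfmr}, in the form given by its proof.

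\begin{theorem}[Da Lozzo \etal~\cite{ddfmr}]\label{th:curve}
If a plane graph $G$ has a proper good curve through all the vertices of a set $S$, then $G$ has a \cfsl\ in which $S$ lies on a line.
\end{theorem}

A closed good curve that passes through a face $f$ serves equally well. We remove a short piece of it inside $f$ and make $f$ the outer face, sending a point of the removed piece to infinity.

\begin{theorem}[Dujmovi\'c \etal~\cite{free}; see also~\cite{survey}]\label{th:free}
Every collinear set of a planar graph $G$ has an ordering $s_1,\dots,s_k$ such that, for all reals $x_1<\dots<x_k$ and $y_1,\dots,y_k$, some \cfsl\ of $G$ places each $s_i$ at $(x_i,y_i)$.
\end{theorem}

\section{Planar Graphs of Treewidth at most Three}\label{se:3-trees}

This section is devoted to two lower bounds and to a matching construction.

\begin{theorem}\label{th:subset}
Let $G$ be a plane graph of treewidth at most three and let $X$ be a non-empty set of its vertices. Then $G$ has a \cfsl\ in which at least $\lceil\frac{|X|+2}{3}\rceil$ vertices of $X$ are collinear.
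\end{theorem}

\begin{theorem}\label{th:planar}
Every planar graph of treewidth at most three with $n\geq 5$ vertices has a collinear set of size $\lceil\frac{n+4}{3}\rceil$.
\end{theorem}

\begin{theorem}\label{th:tight}
For every $n\geq 4$ there is a plane $3$-tree $G_n$ with $n$ vertices, $m=n-3$ of them internal, such that:
\begin{itemize}
\item[(a)] in a \cfsl\ of $G_n$ with the given embedding, every line contains at most $\lceil\frac{n+2}{3}\rceil$ vertices and at most $\lceil\frac{m+2}{3}\rceil$ internal vertices;
\item[(b)] in a \cfsl\ of $G_n$ with any embedding, every line contains at most $\lceil\frac{n+4}{3}\rceil$ vertices.
\end{itemize}
\end{theorem}

Let $T$ be a plane $3$-tree with external vertices $u,v,z$, in which some vertices are \emph{marked}. Fix an interior point on each edge and call it the midpoint. A \emph{$u$-cut} is a good curve from the midpoint of $uv$ to the midpoint of $uz$. A \emph{$u$-ray} is a good curve from $u$ to the midpoint of $vz$. Apart from their ends, both must lie strictly inside the triangle $uvz$, so both are proper. Cuts and rays for $v$ and $z$ are defined in the same way. The \emph{weight} of a cut or ray is the number of marked internal vertices of $T$ on it.

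The next lemma lists the ways in which we compose these curves. Rule (C1) is the one used in~\cite{ddfmr} for a vertex with at least two non-empty children.

\begin{lemma}\label{le:compose}
Let $w$ be the central vertex of $T$. Each of the following concatenations is a $u$-cut of $T$:
\begin{itemize}
\item[] {\rm (C1)} a $v$-cut of $T_z$, a $w$-cut of $T_u$, and a $z$-cut of $T_v$;
\item[] {\rm (C2)} a $u$-cut of $T_z$ and a $u$-cut of $T_v$;
\item[] {\rm (C3)} a $w$-ray of $T_z$ and a $w$-ray of $T_v$.
\end{itemize}
Each of the following is a $u$-ray of $T$:
\begin{itemize}
\item[] {\rm (R1)} a $u$-ray of $T_z$ and a $v$-cut of $T_u$;
\item[] {\rm (R2)} the edge $uw$ and a $w$-ray of $T_u$.
\end{itemize}
The same holds after any permutation of $u,v,z$.
\end{lemma}

\begin{proof}
In each rule the parts have matching ends and are otherwise disjoint. Each of the six edges on $u,v,z,w$ is met at most once, except that (R2) contains $uw$. Now consider an internal edge of a child. If the rule uses a cut or ray of this child, then that part is the whole intersection of the curve with the child, and it is good. Otherwise the curve can meet the edge only at an end-vertex in $\{u,w\}$, and the edge has at most one such end-vertex.
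\end{proof}

A triangle has all three cuts and all three rays. By Lemma~\ref{le:compose}, so does every plane $3$-tree.

Let $m$ be the number of marked internal vertices of $T$. A \emph{profile} of $T$ consists of integers $(e_u,e_v,e_z)$ and a set $R\subseteq\{u,v,z\}$ such that, whenever $\{x,y,y'\}=\{u,v,z\}$:
\begin{itemize}
\item $T$ has an $x$-cut of weight at least $e_x$; and
\item if $x\in R$, then $e_y=e_{y'}$ and $T$ has an $x$-ray of weight at least $e_y$.
\end{itemize}
The profile is \emph{balanced} if $e_u=e_v=e_z$. Its \emph{surplus} is
\[
s=e_u+e_v+e_z-(m+2).
\]
We call the profile \emph{strong} if
\[
s+|R|\geq
\begin{cases}
3 & \text{if it is balanced,}\\
2 & \text{if it is unbalanced.}
\end{cases}
\]
An unbalanced profile has $|R|\leq 1$. Hence a strong profile has $s\geq 0$, and $s=0$ is possible only if it is balanced and $|R|=3$.

\begin{lemma}\label{le:profile}
If $m\geq 1$, then $T$ has a strong profile.
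\end{lemma}

\begin{proof}
We use induction on the size of $T$. Let $\chi=1$ if the central vertex $w$ is marked, and let $\chi=0$ otherwise. A child is \emph{loaded} if it has a marked internal vertex. Fix a strong profile for each loaded child. In the other children we use arbitrary cuts and rays.

{\bf Case 1}: no child is loaded. Then $m=\chi=1$. Rules (C3) and (R2) give the strong profile $(1,1,1)$ with $R=\{u,v,z\}$.

{\bf Case 2}: exactly one child, say $T_u$, is loaded. Let its profile be $(a_w,a_v,a_z)$, with set $R'$ and surplus $s'$. By Lemma~\ref{le:compose}, the curves of $T_u$ extend to curves of $T$ as follows, and likewise with $v$ and $z$ exchanged:
\begin{itemize}
\item a $w$-cut extends to a $u$-cut by (C1);
\item a $v$-cut extends to a $v$-cut by (C2), to a $z$-cut by (C1), and to a $u$-ray by (R1);
\item a $v$-ray extends to a $v$-ray by (R1);
\item a $w$-ray extends to a $v$-cut and to a $z$-cut by (C3), and to a $u$-ray by (R2); in these three cases the weight grows by $\chi$.
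\end{itemize}
If $\chi=0$, then the profile of $T_u$, with $w$ renamed $u$, is a strong profile of $T$. Assume that $\chi=1$ and, by symmetry, that $a_v\geq a_z$.
\begin{itemize}
\item Suppose that $w\in R'$, so $a_v=a_z$. Take $(a_w,a_v+1,a_v+1)$ and $R=\{u\}$. Then $s+|R|=s'+2\geq 2$. If the new profile is balanced, then the old one is not, so $s'\geq 1$ and $s+|R|\geq 3$.
\item Suppose that $w\notin R'$ and $a_v=a_z$. Take $(a_w,a_v,a_z)$ and $R=R'\cup\{u\}$. The three numbers are unchanged and $s+|R|=s'+|R'|$, so the profile is strong.
\item Suppose that $a_v>a_z$. The old profile is unbalanced. Take $(a_w,a_v,a_v)$, which has $s\geq s'\geq 1$. If $a_w\neq a_v$, then $R=\{u\}$ gives a strong profile. If $a_w=a_v$, then $R'\subseteq\{z\}$ and we may take $R=R'\cup\{u\}$. This gives $s+|R|\geq s'+|R'|+1\geq 3$.
\end{itemize}

{\bf Case 3}: exactly two children, say $T_z$ and $T_v$, are loaded. Let their profiles be $(a_u,a_v,a_w)$ and $(b_u,b_z,b_w)$, with surpluses $s_a$ and $s_b$, respectively. Rule (C1) allows us to take
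\[
e_u=a_v+b_z,\qquad e_v=a_u+b_w,\qquad e_z=a_w+b_u,
\]
and then $s=2-\chi+s_a+s_b\geq 1$. If $s\geq 3$, or if $s=2$ and the triple is unbalanced, take $R=\emptyset$. Two possibilities remain.
\begin{itemize}
\item Suppose that $s=2$ and the triple is balanced. Then $s_a+s_b\leq 1$, so by symmetry we may assume that $s_a=0$. Thus $T_z$ has a $v$-ray of weight at least $a_w$. By (R1), this ray and a $u$-cut of $T_v$ form a $v$-ray of $T$ of weight at least $a_w+b_u=e_z$. Take $R=\{v\}$.
\item Suppose that $s=1$. Then $\chi=1$ and $s_a=s_b=0$. Both children have balanced profiles with all three rays, so $e_u=e_v=e_z$, and (C3) gives a $u$-cut of weight at least $e_u+1$. The triple $(e_u+1,e_v,e_z)$ is unbalanced and has surplus $2$. Take it with $R=\emptyset$.
\end{itemize}

{\bf Case 4}: all three children are loaded. The three instances of (C1) together use each of the nine cuts of the children once. The resulting numbers sum to at least $(m-\chi)+6$. Hence $s\geq 3$, and we take $R=\emptyset$.
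\end{proof}

We now take the marked external vertices into account.

\begin{lemma}\label{le:external}
Let $X$ be the set of all marked vertices of $T$. If $m\geq 1$, then some cut or ray of $T$ contains at least $\frac{|X|+2}{3}$ vertices of $X$.
\end{lemma}

\begin{proof}
Write $|X|=m+j$, where $j\leq 3$, and take a strong profile. Its numbers sum to $m+2+s$. If $s\geq j$, then one of the three cuts suffices. Assume that $s<j$.

Suppose that $R$ contains a marked vertex, say $u$. Then some $u$-ray contains at least $e_v+1=e_z+1$ marked vertices. If $s=0$, this number is $\frac{m+5}{3}$. If $s\geq 1$, then $e_u+2(e_v+1)\geq m+5$, so the $u$-cut or the $u$-ray contains at least $\frac{m+5}{3}$ marked vertices.

Otherwise $|R|\leq 3-j$, and so $s+|R|\leq 2$. Since the profile is strong, it is unbalanced and $s=j-1$. Three integers that are not all equal and sum to $m+j+1$ have maximum at least $\frac{m+j+2}{3}$.
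\end{proof}

\noindent{\bf Proof of Theorem~\ref{th:subset}.}
If $|X|\leq 4$, then the bound is at most $\min\{|X|,2\}$ and any drawing attains it. Otherwise extend $G$ to a plane $3$-tree and mark $X$. Some internal vertex is marked, so Lemma~\ref{le:external} and Theorem~\ref{th:curve} give the required drawing.\hspace*{\fill}$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{th:planar}.}
We may assume that the graph is a plane $3$-tree $G$. Let $x$ be the last vertex inserted in its construction and let $u,v,z$ be the neighbors of $x$. Re-embed $G$ so that $T=G-x$ has outer triangle $uvz$ and $x$ lies outside it. Mark all the vertices of $T$. As $n\geq 5$, Lemma~\ref{le:external} gives a cut or ray, say for $u$, through at least $\frac{n+1}{3}$ vertices.

If it is a cut, join its ends to $x$ through the faces $uvx$ and $uzx$. If it is a ray, join its ends to $x$ along the edge $ux$ and through the face $vzx$. Either way we obtain a closed good curve that passes through a face and contains at least $\frac{n+4}{3}$ vertices. Theorem~\ref{th:curve} completes the proof.\hspace*{\fill}$\Box$

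\medskip
\noindent{\bf Proof of Theorem~\ref{th:tight}.}
Start with the triangle $(1,2,3)$ and, for $i=1,\dots,n-3$, insert vertex $i+3$ inside the triangle $(i,i+1,i+2)$. In the resulting graph $G_n$, two vertices are adjacent exactly if they differ by at most $3$. Consider a \cfsl\ of $G_n$ and let $S\neq\emptyset$ be the set of vertices on a line $\ell$. We take $\ell$ to be horizontal and let $j=\max S$.

(a) If $j\leq 3$, then $|S|\leq 2$ and $S$ has no internal vertex. Let $j\geq 4$. Every triangle $(i,i+1,i+2)$ with $i+2<j$ has $j$ in its interior, so it has at most one vertex on $\ell$. Hence any two elements of $S\setminus\{j\}$ differ by at least $3$. It follows that $|S|\leq 1+\lceil\frac{j-1}{3}\rceil\leq\lceil\frac{n+2}{3}\rceil$, and that $S$ has at most $1+\lceil\frac{j-4}{3}\rceil\leq\lceil\frac{m+2}{3}\rceil$ internal vertices.

(b) All faces of the drawing are triangles. We may assume that $|S|\geq 3$, so $\ell$ meets the interior of the outer triangle. Every vertex not on the outer triangle has a strictly higher and a strictly lower neighbor. So does a vertex of the outer triangle that lies on $\ell$. By moving upwards from a vertex above $\ell$ we reach the outer triangle, whose vertices are pairwise adjacent. Thus the vertices above $\ell$ induce a connected subgraph, and the same holds below $\ell$.

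Let $i=\min S$. Since $S$ contains no triangle, $j-i\geq 4$. There is a path from $i$ to $j$ whose inner vertices are above $\ell$, and another whose inner vertices are below $\ell$. Any three consecutive integers strictly between $i$ and $j$ separate $i$ from $j$. They therefore include a vertex of each path and at most one vertex of $S$. Hence $|S|\leq 2+\lceil\frac{j-i-1}{3}\rceil\leq\lceil\frac{n+4}{3}\rceil$.\hspace*{\fill}$\Box$

\section{Subcubic Planar Graphs}\label{se:subcubic}

Our goal in this section is the following result.

\begin{theorem}\label{th:subcubic}
Every $n$-vertex subcubic planar graph has a collinear set of size $\lceil\frac n2\rceil$. If the graph is triconnected and cubic, then the embedding of the drawing can be prescribed.
\end{theorem}

No three vertices of a clique are collinear. Disjoint copies of $K_4$, possibly with one $K_1$ or $K_3$, therefore show that the bound is exact whenever $n\not\equiv 2\pmod 4$.

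We construct a good curve inside a shrinking disk. Each step either puts a vertex on the curve or leaves it to one side. The difficulty is to keep every component of the remaining graph within reach of the curve. We first set up the notions that express this.

A \emph{patch} $P$ consists of a closed disk $D$, two distinct points $\alpha,\beta\in\partial D$, and a crossing-free drawing in $D$ of the following objects:
\begin{itemize}
\item a non-empty graph $U$ in the interior of $D$;
\item \emph{legs}, each joining a vertex of $U$ to a point of $\partial D\setminus\{\beta\}$; and
\item \emph{chords}, each joining two points of $\partial D\setminus\{\alpha,\beta\}$.
\end{itemize}
Legs and chords meet $\partial D$ only at their ends, and these boundary points are distinct. Every vertex is incident to at most three edges and legs in total, and every component of $U$ has a leg. The patch is \emph{connected} if $U$ is connected and there is no chord. For a component $K$ of $U$, we write $P[K]$ for the connected patch that retains only $K$ and its legs.

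The two components of $\partial D\setminus\{\alpha,\beta\}$ are the \emph{left} and \emph{right arcs}. A leg is \emph{left} or \emph{right} according to the arc on which it ends. A leg that ends at $\alpha$ is called the \emph{lead}. A component is \emph{two-sided} if it has both a left and a right leg. The \emph{faces} of $P$ are the regions into which the drawing divides $D$. A face is \emph{open} if it meets both arcs. In particular, the face containing $\beta$ is open, and so is the face containing $\alpha$ if there is no lead. A component is \emph{exposed} if it is incident to an open face.

A \emph{traversal} of $P$ is a simple curve from $\alpha$ to $\beta$, otherwise in the interior of $D$, such that each edge, leg, and chord is contained in it or meets it at most once. Let $\val(P)$ be the largest number of vertices on a traversal, where we allow $P$ to be redrawn inside $D$ with its boundary points fixed.

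\begin{lemma}\label{le:glue}
A component that is two-sided or has the lead is exposed. If all components are exposed, then $\val(P)\geq\sum_K\val(P[K])$.
\end{lemma}

\begin{proof}
Let $K$ be two-sided or have the lead. Consider the face of $P[K]$ that contains $\beta$, and the part of its boundary formed by $K$ and its legs. A curve in this face that closely follows that part joins the left arc to the right arc and meets nothing in $P$. This proves the first statement.

For the second statement, consider an exposed component with only left legs. Its incident open face runs around it from its first leg to its last leg, and meets the left arc just before the former and just after the latter. Draw an auxiliary right leg for the component in this face. The face splits into two open faces, so all components remain exposed. Treat components with only right legs symmetrically, and repeat until every component is two-sided or has the lead.

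The components and the chords that join the two arcs are now linearly ordered from $\alpha$ to $\beta$. Curves as in the first paragraph separate consecutive ones. They cut $D$ into a sequence of disks, each containing one component or one such chord. Any other chord cuts off a region that has no open face and hence no vertex; we trim these regions and chords away. Delete the auxiliary legs and choose a point on each separating curve. With these points as terminals, the disk containing a component $K$ is a copy of $P[K]$. Concatenate optimal traversals of these copies, crossing each remaining chord once.
\end{proof}

A connected patch with at least two vertices is \emph{blocked} if some vertex $u$ has two legs whose union separates $U-u$ from both $\alpha$ and $\beta$. Here $\alpha$ is allowed to be the end of one of the two legs. If there is a lead, then only its vertex can play the role of $u$. In a blocked patch all legs other than the lead end on the same arc. Hence a connected patch is unblocked if it is two-sided or has only one leg.

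The \emph{gain} of a connected patch is $g(P)=2\val(P)-|V(U)|$. The main lemma of this section is the following.

\begin{lemma}\label{le:gain}
Every connected patch $P$ has $g(P)\geq 0$. If $P$ is unblocked, then $g(P)\geq 1$.
\end{lemma}

Before the proof, we describe the operations it uses.

\emph{Pushing a vertex.} Let $\gamma$ be a curve from a vertex $v$ to the left arc that runs inside a face or along a left leg of $v$. To \emph{push $v$ to the left}, remove from $D$ a thin neighborhood of $\gamma$, including $v$. The edges at $v$ become left legs, and its remaining legs become chords. If $v$ has the lead, we push it along the left side of the lead and remove the lead as well, keeping $\alpha$ on the boundary. Then $\alpha$ lies in the face that was on the right of the lead. Pushing to the right is symmetric. A traversal of the new patch is a traversal of the old one.

\emph{Taking a vertex.} Let $u$ be the vertex with the lead in a connected unblocked patch. To \emph{take} $u$, we shrink $D$ so that $u$ becomes the new point $\alpha$ and one edge at $u$ becomes the new lead. There are two situations.
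\begin{itemize}
\item Suppose that $u$ has exactly one neighbor in $U$. If $u$ has a second leg, cut $D$ along its two legs and keep the part containing $U-u$; this part contains $\beta$ because the patch is unblocked. If $u$ has no second leg, remove a thin neighborhood of the lead that narrows to a point at $u$.
\item Suppose that $u$ has two neighbors $a$ and $b$ in $U$. We always name them so that $ua$ is next to the lead on its left and $ub$ is next to it on its right. The \emph{left move} removes a thin neighborhood of the lead, the edge $ua$, and the vertex $a$, pinched at $u$ so that $ub$ stays in the disk and becomes the new lead. It takes $u$ and pushes $a$ to the left. Symmetrically, the \emph{right move} takes $u$ and pushes $b$ to the right.
\end{itemize}
In each situation, the old lead followed by a traversal of the new patch is a traversal of the old patch, with the additional vertex $u$.

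\medskip
\noindent{\bf Proof of Lemma~\ref{le:gain}.}
We first reduce to patches with a lead. If $P$ has none, slide $\alpha$ along $\partial D$, without passing $\beta$, until it reaches a leg. Call the resulting patch $P'$. If a traversal of $P'$ contains the lead, we replace that piece by a curve from the original point $\alpha$ running alongside it. Otherwise we reroute the beginning of the traversal to start at the original $\alpha$, crossing the leg at most once. Thus $g(P)\geq g(P')$. It may happen that $P$ is unblocked while $P'$ is blocked by two legs at a vertex $u$. Then these legs separate $U-u$ from $\beta$, but not from the original $\alpha$. In this case we exchange $\alpha$ and $\beta$ in $P$ before sliding, and the resulting patch is unblocked.

We now use induction on $|V(U)|$, and let $u$ be the vertex with the lead. If $u$ is the only vertex, we follow the lead to $u$ and continue to $\beta$ inside a face. This gives $g(P)=1$.

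Otherwise we take and push some vertices, in such a way that all remaining components are exposed. By Lemma~\ref{le:glue},
\begin{equation}\label{eq:gain}
g(P)\ \geq\ \#\{\text{taken vertices}\}-\#\{\text{pushed vertices}\}+\sum_K g(K),
\end{equation}
where each remaining component $K$ is identified with its connected patch. By induction, $g(K)\geq 0$, and $g(K)\geq 1$ if $K$ is unblocked. Call $K$ \emph{odd} or \emph{even} according to its number of vertices. Since $g(K)$ has the same parity, an odd component has gain at least $1$, and an even unblocked component has gain at least $2$.

{\bf Case 1}: $P$ is blocked. By symmetry, assume that all legs other than the lead are right legs. Then $U-u$ is connected and is incident to the face on the right of the lead. Push $u$ to the left. Now $U-u$ is incident to the face containing $\alpha$, so it is exposed. It is two-sided or has only one leg, so it is unblocked. By~\eqref{eq:gain}, $g(P)\geq -1+1=0$.

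From now on $P$ is unblocked.

{\bf Case 2}: $u$ has exactly one neighbor in $U$. Take $u$. Then $g(P)\geq 1+0=1$.

In the remaining cases $u$ has two neighbors $a$ and $b$.

{\bf Case 3}: $U-u$ has two components $A\ni a$ and $B\ni b$. We push $u$, and need both components to be exposed, with $g(A)+g(B)\geq 2$.

If $A$ has a right leg, then by planarity $B$ has no left leg. Push $u$ to the left. Then $A$ is two-sided. Component $B$ is incident to the face containing $\alpha$, and it is two-sided or has only one leg. So both components are exposed and unblocked. The situation in which $B$ has a left leg is symmetric.

Otherwise all left legs belong to $A$ and all right legs belong to $B$. The face containing $\beta$ is incident to the left leg closest to $\beta$ or, if there is no left leg, to the edge $ua$. Hence it is incident to $A$, and similarly to $B$. Both components are thus exposed after either push of $u$. Pushing $u$ to the left makes $B$ unblocked, and pushing it to the right makes $A$ unblocked. If one of the components is even, we make it unblocked. If both are odd, either push will do.

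{\bf Case 4}: $U-u$ is connected. Let $K$ be the component of $U-\{u,a\}$ that contains $b$. There is at most one other component. If it exists, call it $A$; in that case $a$ has exactly one edge to $A$, exactly one edge to $K$, and no leg. Similarly, let $B$ be the component of $U-\{u,b\}$ that does not contain $a$, if there is one.

We first adjust the drawing. If $ab$ is an edge, redraw it close to the path $a,u,b$, so that the triangle $uab$ is a face. If $A$ exists, we arrange that the edge from $a$ to $A$ follows $ua$ on the face to the left of the lead. This already holds if $A$ has a leg, since then both $A$ and the lead lie outside a cycle through $a,u,b$. If $A$ has no leg, we move it into that face. We treat $B$ symmetrically.

After the left move, $K$ has the lead and is therefore exposed. By~\eqref{eq:gain}, this move gives $g(P)\geq 1$ unless $K$ is blocked, or $A$ exists and is not exposed. The analogous statement holds for the right move.

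Suppose that $K$ is blocked after the left move, by the lead $ub$ and a second leg $\ell$ at $b$. The leg $\ell$ does not come from an edge $ab$, because the face $uab$ contains neither $\beta$ nor a vertex. So $\ell$ is a leg of $P$. Then $b$ has only one neighbor in $U-u$, hence $U-\{u,b\}$ is connected and $B$ does not exist. Moreover, the lead, $ub$, and $\ell$ separate $U-\{u,b\}$ from $\beta$. Thus the vertices incident to the face of $P$ containing $\beta$ are exactly $u$ and $b$. If the right move also produced a blocked component, the same argument would show that these vertices are exactly $u$ and $a$. So the right move succeeds. Symmetrically, if the component of $a$ is blocked after the right move, then the left move succeeds.

We may therefore assume that $A$ exists and is not exposed after the left move, and that $B$ exists and is not exposed after the right move. In particular, in $P$, component $A$ has no right leg and $B$ has no left leg. Also, $A$ is not incident to the face containing $\beta$. It follows that $P$ has a left leg, and that the left leg $\ell^*$ closest to $\beta$ does not belong to $A$. As $a$ and $b$ have no legs, $\ell^*$ belongs to $K-b-B$. Let $c$ be the neighbor of $a$ in $K$. We have $c\neq b$, since otherwise $K$ would consist only of $b$ and $B$.

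\emph{Case 4.1: $A$ is even.} Push $u$ to the right, and then push $a$ to the right along $ua$. Component $A$ is incident to the face containing $\alpha$, and it is two-sided or has only one leg. Component $K$ is two-sided because of $\ell^*$ and $ub$. By~\eqref{eq:gain}, $g(P)\geq -2+2+1=1$.

\emph{Case 4.2: $A$ is odd.} We push $u$ and $c$. The components of $U-\{u,c\}$ are the even component $A'$ formed by $A$ and $a$, the component $L$ containing $b$, and at most one further component $M$. Each of them is adjacent to $c$. It suffices to make all of them exposed, with $A'$ and $L$ unblocked, because then~\eqref{eq:gain} gives $g(P)\geq -2+2+1=1$.

Let $F$ be the face of $P$ containing the angle at $a$ between $ac$ and the edge to $A$. Let $F'$ be the face on the other side of $ac$; it contains the angle at $u$ between $ua$ and $ub$. Follow the boundary of $F$ from $c$ through $a$ and around $A$. If $A$ has a leg, we reach the left arc along a leg of $A$. If not, we return to $a$ and continue along $au$ and the left side of the lead. In both cases we obtain a curve $\gamma$ in $F$ from $c$ to a point of the left arc between $\alpha$ and $\ell^*$.

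First try pushing $u$ to the right and $c$ to the left along $\gamma$. Then $A'$ and $L$ are two-sided, so we are done unless $M$ exists and is not exposed. In that event $M$ has no right leg. Nor does it have the leg $\ell^*$, which is still the left leg closest to $\beta$. The vertex $c$ has no leg, as it has edges to $a$, $L$, and $M$. Hence $\ell^*$ belongs to $L$.

In this last situation we start again from $P$. If $M$ has no leg in $P$, then it is attached only by its edge to $c$, and we redraw it inside $F$. Push $u$ to the right, and then push $c$ to the right through $F'$, alongside the path $c,a,u$. The face $F$ now meets the right arc at the former position of $c$, so it is open. We check the three components.
\begin{itemize}
\item $L$ is two-sided because of $\ell^*$ and $ub$.
\item $M$ is two-sided if it had a leg in $P$, and is incident to $F$ otherwise. So it is exposed.
\item $A'$ is incident to $F$, so it is exposed. If $A$ has a leg, then $A'$ is two-sided. Otherwise the only legs of $A'$ are the right legs $au$ and $ac$. They cut off an empty part of $F'$, leaving $A$, $\alpha$, and $\beta$ on the same side. In both cases $A'$ is unblocked.
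\end{itemize}
This completes the induction.\hspace*{\fill}$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{th:subcubic}.}
Drawings of the components can be placed side by side along one line, so we may assume that the graph $G$ is connected.

Suppose that $G$ has a vertex of degree at most two. Draw $G$ in a disk with this vertex on the outer face, and give it one leg. For any choice of $\alpha$ and $\beta$, the patch is unblocked. By Lemma~\ref{le:gain}, some redrawing has a traversal through at least $\frac{n+1}{2}$ vertices. This traversal is a proper good curve, so Theorem~\ref{th:curve} applies.

Now let $G$ be cubic, and choose a vertex $r$ such that $G-r$ is connected. Embed $G$ in the sphere and let $D$ be the complement of a small open disk around $r$. The edges at $r$ become three legs. Place $\alpha$ and $\beta$ between the same two consecutive legs. The three legs belong to distinct vertices, so the patch is unblocked. By Lemma~\ref{le:gain}, some redrawing has a traversal through at least $\frac{(n-1)+1}{2}=\frac n2$ vertices. Close it with the arc of $\partial D$ between $\alpha$ and $\beta$ that meets no leg. The result is a closed good curve through a face, and Theorem~\ref{th:curve} applies again.

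Finally, let $G$ be triconnected and cubic, with a prescribed outer face $f$. Choose $r$ on $f$ and place $\alpha$ and $\beta$ in $f$. By Whitney's theorem the redrawing has the same faces as the given embedding, so the closing arc lies in $f$. We open the curve there and reflect the final drawing if necessary.\hspace*{\fill}$\Box$

\section{Implications for Related Drawing Problems}\label{se:implications}

We now feed the new bounds into known reductions~\cite{bose,ddfmr,utility,rv}. A point set $Q$ is a \emph{universal point subset} for a class of graphs if each graph in the class has a \cfsl\ with a vertex on every point of $Q$. A vertex set is \emph{column planar} if its vertices can be given $x$-coordinates so that every choice of their $y$-coordinates extends to a \cfsl. As in~\cite{ddfmr}, we impose no general-position condition. To \emph{untangle} a straight-line drawing is to make it planar by moving vertices.

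\begin{corollary}\label{co:applications}
Consider either the $n$-vertex planar graphs of treewidth at most three, with $n\geq 5$ and $k=\lceil\frac{n+4}{3}\rceil$, or the $n$-vertex subcubic planar graphs, with $k=\lceil\frac n2\rceil$. Then:
\begin{itemize}
\item[(a)] every set of $k$ points is a universal point subset for the class;
\item[(b)] every graph in the class has a column planar set of size $k$; and
\item[(c)] every straight-line drawing of a graph in the class can be untangled with at least $\sqrt k$ vertices fixed.
\end{itemize}
In (a) and (b) the value of $k$ is optimal for the first class, and also for the second class if $n\not\equiv 2\pmod 4$.
\end{corollary}

\begin{proof}
Take a collinear set of size $k$ from Theorem~\ref{th:planar} or~\ref{th:subcubic}, ordered as in Theorem~\ref{th:free}. Statement (b) is immediate. For (a) and (c), rotate the axes so that the given points have distinct $x$-coordinates; then (a) follows. For (c), the Erd\H{o}s--Szekeres theorem gives a subsequence of at least $\sqrt k$ vertices whose $x$-coordinates are monotone. By Theorem~\ref{th:free}, after a reflection if necessary, these vertices can stay in place. For optimality, choose collinear points in (a) and equal $y$-coordinates in (b).
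\end{proof}

Partial simultaneous embeddings were introduced by Evans, Kusters, Saumell, and Speckmann~\cite{evans}. They take the $x$-coordinates from one graph and the $y$-coordinates from the other. This requires a large set that is column planar in both graphs, and Theorem~\ref{th:subset} provides one.

\begin{corollary}\label{co:simultaneous}
Let $G_1$ and $G_2$ be planar graphs of treewidth at most three on the same $n$ vertices. They have \cfsl s in which at least $n/9$ vertices have the same position in both. If $G_1$ is instead any subcubic planar graph, the bound is $n/6$.
\end{corollary}

\begin{proof}
Let $X$ be a collinear set of $G_1$ of size at least $n/3$, or at least $n/2$ in the subcubic case. By Theorem~\ref{th:subset}, some $S\subseteq X$ with $|S|\geq|X|/3$ is also collinear in $G_2$. Theorem~\ref{th:free} gives an ordering of $S$ for each graph. Place each vertex of $S$ at $(i,j)$, where $i$ and $j$ are its ranks in the two orderings. Apply Theorem~\ref{th:free} to $G_1$, and apply it to $G_2$ with the axes exchanged.
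\end{proof}

\section{Conclusions}

Theorems~\ref{th:subset}--\ref{th:tight} settle the extremal problem for planar graphs of treewidth at most three, both with and without a prescribed embedding. They also raise the lower bound for treewidth at most two to $n/3$, but we do not know the best constant for that class.

For subcubic planar graphs the best constant is $\frac12$, but our extremal examples with more than four vertices are disconnected. For large triconnected cubic planar graphs we have not determined the best constant. It is at least $\frac12$ by Theorem~\ref{th:subcubic}. It is at most $\frac23$, since replacing every vertex of such a graph by a triangle gives a graph in the same class whose vertex set is partitioned into triangles. Is $\frac23$ the right value?

\end{document}
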